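\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Construction of Polar Codes\\ with a Fixed Alphabet: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pedarsani, Hassani, Tal and Telatar showed that nearly all good indices of
a polar code can be found in almost linear time by quantizing the polarized
channels, and that a fixed, large enough alphabet yields rates arbitrarily
close to capacity. We derive both facts from one observation: in a suitable
scheme, a run of plus transforms ends all further loss. A random path of
the polarization tree therefore has a bounded expected number of lossy
steps. The proof needs neither the polarization theorem nor an analysis of
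greedy quantization, and its error bound is uniform in the channel and the
block length.
\end{abstract}

\section{Introduction}
\subsection{Polar Codes}
Let $P$ be a binary memoryless symmetric (BMS) channel, with capacity
$I(P)$ and Bhattacharyya parameter $Z(P)$. Ar{\i}kan's transform
\cite{Ari} produces from it the two channels
\begin{align*}
P^-(y_1,y_2|u_1)&=\tfrac12\textstyle\sum_{u_2}
   P(y_1|u_1\oplus u_2)P(y_2|u_2),\\
P^+(y_1,y_2,u_1|u_2)&=\tfrac12 P(y_1|u_1\oplus u_2)P(y_2|u_2).
\end{align*}
Iterating from a BMS channel $W$ gives a binary tree whose level $n$ holds
$N=2^n$ channels $W_N^{(i)}$. A polar code of length $N$ sends data at the
``good'' indices $i$, those where $I(W_N^{(i)})$ is largest.

\subsection{Problem Formulation}
The output alphabets of these channels grow exponentially in $N$. Tal and
Vardy \cite{TV} keep them small by quantization. A \emph{scheme} $Q_k$ maps
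each BMS channel to a mixture of at most $k$ binary symmetric channels
(BSCs), hence to a channel with at most $2k$ output letters. Applying
$Q_k$ at the root and after every transform gives channels
$\tilde W_N^{(i)}$. We call the scheme \emph{admissible} if, for all $n$
and $i$,
\begin{equation}\label{eq:adm}
I(\tilde W_N^{(i)})\le I(W_N^{(i)}),\qquad
Z(\tilde W_N^{(i)})\ge Z(W_N^{(i)}).
\end{equation}
Its average loss and its rate are
\begin{align*}
\Delta_n&=\frac1N\sum_{i=1}^N
   \bigl(I(W_N^{(i)})-I(\tilde W_N^{(i)})\bigr),\\
\rho(Q_k,W)&=\lim_{n\to\infty}\frac1N
   \bigl|\{i: I(\tilde W_N^{(i)})>\tfrac12\}\bigr|.
\end{align*}

This formulation is due to Pedarsani, Hassani, Tal and Telatar
\cite{PHTT}, who require only one of the inequalities \eqref{eq:adm}. They
prove two results.
\begin{itemize}
\item For two greedy schemes, $\Delta_n\to0$ when $k=n^2$. Thus all but a
vanishing fraction of the good indices can be found in almost linear time
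\cite[Thm.~1]{PHTT}.
\item For every $W$, there are admissible schemes with
$\rho(Q_k,W)\to I(W)$ as $k\to\infty$ \cite[Thm.~2]{PHTT}.
\end{itemize}
The second result solves the quantization problem posed there and is our
main target. Its difficulty is that $n\to\infty$ comes first, so a fixed
quantizer acts on infinitely many levels.

The proof in \cite{PHTT} bounds the loss of a greedy step and deduces the
first result. It then takes from Ar{\i}kan's polarization theorem a level
at which the exact channels have polarized, transfers this to the quantized
channels by the first result, and continues with binary erasure channels
(BECs). The coding theorems of \cite{TV} and of Guruswami and Xia \cite{GX}
also go through polarization of the exact channels; the latter obtains
polynomial dependence on the inverse gap to capacity. Kartowsky and Tal
\cite{KT} found the optimal order of the loss in one greedy quantization.
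Other quantized processes are studied by martingale convergence in
\cite{HU,IT}.

We count lossy steps instead. Lemma~\ref{lem:run} bounds their expected
number by a one-line inequality. This bounds $\Delta_n$ for all $n$ at once
(Section~\ref{sec:loss}), and the result on $\rho$ follows
(Section~\ref{sec:limits}). No intermediate level is chosen, and no
polarization is transferred from the exact tree. We also get somewhat more:
one scheme serves every $W$, and any $k=k(n)\to\infty$ gives vanishing
loss. The appendix, which the main proof does not use, covers the greedy
schemes and the dependence on $k$.

Several ingredients are borrowed. The passage to BECs and the accounting
by conservation of capacity come from \cite{PHTT}, and fixed bins are used
in \cite{TV,GX}. \c{S}a\c{s}o\u{g}lu, Telatar and Ar{\i}kan \cite{STA} use
runs of plus signs to prove polarization of the exact process. Wang and
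Duursma \cite{WD} stop a path near either extreme and bound its expected
length, in order to speed up decoding. The use of second moments in place
of martingale convergence follows Alsan and Telatar \cite{AT}. Our
contribution is to apply the run argument to the quantized process, where
it bounds the total loss.

\section{An Algorithm for Quantization}
\subsection{Preliminaries}
A BMS channel $P$ is equivalent to a BSC whose crossover probability
$\chi\in[0,\frac12]$ is random and known to the receiver. We identify $P$
with the law of $\chi$. Then
\[
1-I(P)=\E\,h(\chi),\qquad Z(P)=\E\,z(\chi),
\]
where $h$ is the binary entropy in bits and $z(x)=2\sqrt{x(1-x)}$. The
channel $\BEC(e)$ has mass $e$ at $\frac12$ and mass $1-e$ at $0$, so that
$Z=1-I=e$. We use four standard facts.
\begin{itemize}
\item[(F1)] $I(P^-)+I(P^+)=2I(P)$ \cite[Prop.~4]{Ari}.
\item[(F2)] If $Z(P)=e$, then $Z(P^+)=e^2$ and $Z(P^-)\le 2e-e^2$. If
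$P=\BEC(e)$, then $P^+=\BEC(e^2)$ and $P^-=\BEC(2e-e^2)$
\cite[Props.~5, 6]{Ari}.
\item[(F3)] $Z(P)^2\le 1-I(P)\le Z(P)$. This follows from the pointwise
bounds $z^2\le h\le z$ \cite{Top} and Jensen's inequality.
\item[(F4)] If $\tilde P$ is degraded with respect to $P$, then
$I(\tilde P)\le I(P)$, $Z(\tilde P)\ge Z(P)$, and $\tilde P^\pm$ is
degraded with respect to $P^\pm$ \cite{TV}.
\end{itemize}

\subsection{Round-or-Erase Algorithm}
Let $k\ge2$ and $\varepsilon=2/(k-1)$. On $[0,\frac12]$ the function $h+z$
increases continuously from $0$ to $2$. Take as a grid the $k$ points where
it is a multiple of $\varepsilon$, and let $R(P)$ be the channel obtained
by rounding $\chi$ up to the grid. Raising a crossover probability amounts
to appending a BSC, so $R(P)$ is degraded with respect to $P$. Since $h$
and $z$ are increasing, rounding adds at most $\varepsilon$ to each:
\begin{equation}\label{eq:round}
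I(R(P))\ge I(P)-\varepsilon,\qquad Z(R(P))\le Z(P)+\varepsilon.
\end{equation}

Replacing $P$ by $\BEC(Z(P))$ instead lowers the capacity by
$D(P)=I(P)-1+Z(P)$. By (F3),
\begin{equation}\label{eq:D}
0\le D(P)\le Z(P)-Z(P)^2.
\end{equation}
Our scheme makes this replacement whenever it is cheap.

\begin{algorithm}
\caption{The scheme $Q_k$ with tolerance $\delta\in(0,1)$}
\label{alg}
\begin{algorithmic}[1]
\STATE If $D(P)\le\delta$, output $\BEC(Z(P))$.
\STATE Otherwise \emph{round}: output $R(P)$.
\end{algorithmic}
\end{algorithm}

To follow a random path of the tree, let $s_0,s_1,\dots$ be independent
uniform signs, put $W_0=V_0=W$, and define
\[
W_{t+1}=W_t^{s_t},\qquad P_t=Q_k(V_t),\qquad V_{t+1}=P_t^{s_t}.
\]
Then $(W_n,P_n)=(W_N^{(i)},\tilde W_N^{(i)})$ for a uniform index $i$. Let
$T\le\infty$ be the first $t$ with $D(V_t)\le\delta$. The children of a BEC
are BECs, which have $D=0$ and are fixed by $Q_k$. So $V_t$ is rounded for
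$t<T$, replaced by a BEC at $t=T$, and left unchanged for $t>T$.

\begin{lem}\label{lem:adm}
Algorithm~\ref{alg} is admissible.
\end{lem}
\begin{proof}
By (F4) and induction, $P_t$ is degraded with respect to $W_t$ for $t<T$,
which gives \eqref{eq:adm} there. If $T$ is finite, then $V_T$ is degraded
with respect to $W_T$, so $Z(P_T)=Z(V_T)\ge Z(W_T)$. By (F2), the
inequality $Z(P_t)\ge Z(W_t)$ persists for all $t\ge T$, because $e^2$ and
$2e-e^2$ increase on $[0,1]$. For these $t$, (F3) gives
$I(P_t)=1-Z(P_t)\le1-Z(W_t)\le I(W_t)$.
\end{proof}

\section{Bounds on the Approximation Loss}\label{sec:loss}
Put $r=\lceil 2/\delta\rceil$. The following bound on the number of
roundings does not grow as the grid is refined.

\begin{lem}\label{lem:run}
If $\varepsilon\le\delta/4$, then $\E T\le r2^r$.
\end{lem}
\begin{proof}
If $t<T$ and $s_t=+$, then (F2), \eqref{eq:round} and \eqref{eq:D} give
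\[
Z(V_{t+1})=Z(P_t)^2\le Z(V_t)^2+2\varepsilon<Z(V_t)-\delta/2,
\]
as squaring is $2$-Lipschitz on $[0,1]$ and $D(V_t)>\delta$. Since $Z$ lies
in $[0,1]$, this cannot happen $r$ times in a row. Cut the signs into
consecutive blocks of length $r$, and let the $J$-th block be the first
that is all plus. Then $T\le rJ$ and $\E J=2^r$.
\end{proof}

\begin{thm}\label{thm:loss}
Let $k>r^22^r$. For every BMS channel $W$ and every $n$,
Algorithm~\ref{alg} has $0\le\Delta_n\le2\delta$.
\end{thm}
\begin{proof}
By (F1), $\E I(W_n)=I(W)$ and $\E I(V_{t+1})=\E I(P_t)$. Hence
\begin{equation}\label{eq:sum}
\Delta_n=I(W)-\E I(P_n)=\E\sum_{t=0}^n\bigl(I(V_t)-I(P_t)\bigr).
\end{equation}
The terms are nonnegative. They are at most $\varepsilon$ for $t<T$, at
most $\delta$ for $t=T$, and zero afterwards. Thus
$\Delta_n\le\varepsilon\E T+\delta$. The choice of $k$ gives
$\varepsilon\le\delta/(r2^r)\le\delta/4$, so $\varepsilon\E T\le\delta$ by
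Lemma~\ref{lem:run}.
\end{proof}

The loss at each index is nonnegative by Lemma~\ref{lem:adm}. By Markov's
inequality, all but a fraction $\sqrt{2\delta}$ of the $N$ capacities are
therefore computed to within $\sqrt{2\delta}$. If $k=k(n)\to\infty$, we may
let $\delta\to0$ by taking $\delta=2/r$ for the largest $r$ with
$r^22^r<k$.

A transform turns $k$ masses into at most $2k^2$, and a mass at $x$ is
rounded to grid point number $\lceil(h(x)+z(x))/\varepsilon\rceil$. Given
the grid and the quantized root, the tree thus takes $\mathcal O(k^2N)$
arithmetic operations and evaluations of $h$ and $z$. With $k=n^2$, or any
more slowly growing $k\to\infty$, the construction has almost linear
complexity and vanishing error.

\section{Exchange of Limits}\label{sec:limits}
We now fix $k$ and let $n\to\infty$.

\begin{thm}\label{thm:limits}
Let $\delta\in(0,1)$, $r=\lceil2/\delta\rceil$ and $k>r^22^r$, and let
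$Q_k$ be the admissible scheme of Algorithm~\ref{alg}. For every BMS
channel $W$, the limit $\rho(Q_k,W)$ exists and
\[
I(W)-2\delta\le\rho(Q_k,W)\le I(W).
\]
\end{thm}
\begin{proof}
Write $I_n=I(P_n)$ and $G_n=I_n(1-I_n)$. By \eqref{eq:sum} and
Theorem~\ref{thm:loss}, $\E I_n$ is nonincreasing with a limit in
$[I(W)-2\delta,I(W)]$. Moreover,
\[
\bigl|\Pr(I_n>\tfrac12)-\E I_n\bigr|
\le\E\min(I_n,1-I_n)\le2\sqrt{\E G_n^2},
\]
so it suffices to show that $\E G_n^2\to0$.

Fix $t$. The event $A=\{T\le t\}$ depends only on $s_0,\dots,s_{t-1}$. On
$A$, for $n\ge t$, the channel $P_n$ is a BEC, and (F2) reads
$I_{n+1}=I_n\pm G_n$ with the independent sign $s_n$. Therefore
\[
\E[G_n^2\one_A]=\E[I_{n+1}^2\one_A]-\E[I_n^2\one_A].
\]
These nonnegative terms have sum at most $1$, so they tend to zero. Thus
$\limsup_n\E G_n^2\le\Pr(T>t)$ for every $t$, and the right side tends to
zero because $\E T<\infty$.
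\end{proof}

\appendix

\subsection{The Greedy Algorithms}
The first theorem of \cite{PHTT} is stated for two particular quantizers,
used without BECs. We prove that form too. The argument here is that of
\cite{PHTT}, condensed, and we claim no novelty for it.

Let $f$ increase from $f(0)=0$ to $f(\frac12)=1$, and let $\chi$ have
masses $p_i$ at $x_1<\dots<x_m$. \emph{Transportation} moves $p_i$ to
$x_{i+1}$. \emph{Merging} moves $p_i$ and $p_{i+1}$ to their center of
mass, that is, it forgets which of the two BSCs was used. Both operations
degrade the channel. Each greedy algorithm repeats its operation until at
most $k$ masses remain, always at the $i$ that raises $\E f(\chi)$ least.

Either operation raises $\E f(\chi)$ by at most $p_id_i$, where
$d_i=f(x_{i+1})-f(x_i)$, since neither mass ends up beyond $x_{i+1}$. The
$m-1$ numbers $p_i+d_i$ sum to at most $2$, so some $i$ has
$p_id_i\le(p_i+d_i)^2/4\le(m-1)^{-2}$. The total increase is then at most
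$\sum_{j\ge k}j^{-2}\le1/(k-1)$.

Take $f=h$, so that this increase is the loss of capacity. Both greedy
schemes are admissible by (F4), and \eqref{eq:sum} holds for any scheme.
Hence
\[
0\le\Delta_n\le\frac{n+1}{k-1},
\]
and the bound equals $1/(n-1)$ when $k=n^2$. This is
\cite[Thm.~1]{PHTT}.

With $f=(h+z)/2$, the same estimate and (F4) give \eqref{eq:round}. So,
for $W$ with finitely many outputs, either greedy algorithm may replace
$R$ in Theorems~\ref{thm:loss} and~\ref{thm:limits}.

\subsection{A Polynomial Alphabet Size}
Both theorems use the size of $k$ only through $\varepsilon\E T\le\delta$.
For $\delta\le\frac12$, this already holds when
\[
k\ge1+16\,\delta^{-2}\ln(2/\delta).
\]
Indeed, choose the integer $\ell$ with
$\ln(2/\delta)\le\delta2^\ell<2\ln(2/\delta)$, so that
$2^{\ell+1}\varepsilon\le\delta/2$. By \eqref{eq:D}, a channel is rounded
only if $\delta<Z<1-\delta$. Suppose that $s_t=\dots=s_{t+\ell-1}=+$ and
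$T>t+\ell$. Applying \eqref{eq:round} and the Lipschitz bound for squaring
$\ell$ times gives
\begin{align*}
Z(V_{t+\ell})&\le Z(V_t)^{2^\ell}+(2+4+\dots+2^\ell)\varepsilon\\
&\le\exp(-\delta2^\ell)+\delta/2\le\delta,
\end{align*}
a contradiction. So $T$ is at most the number of fair coin tosses needed
to see $\ell$ consecutive heads, whose mean is $2^{\ell+1}-2$. Hence
$\varepsilon\E T\le\delta/2$. For a suitable $\delta=\delta(k)$, both
$\sup_n\Delta_n$ and $I(W)-\rho(Q_k,W)$ are therefore
$\mathcal O\bigl(\sqrt{(\log k)/k}\bigr)$, uniformly in $W$.

\end{document}
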